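\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\T}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\V}{\EuScript{V}}
\newcommand{\bH}{\EuScript{H}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Correlation functions and the Cauchy kernel]
{Correlation functions, coinvariants and powers of the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

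\begin{abstract}
E.~Feigin identified the Gaberdiel-Goddard spaces of an affine Kac-Moody algebra
with spaces of coinvariants. We give a short proof of his theorem, for any number
of points and with coincidences allowed. The proof is a single induction, whose
step amounts to the fact that a product of polynomials is a polynomial. For
distinct points we then recover the decomposition of these spaces with
fusion coefficients as multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}
Much of the representation theory of a vertex operator algebra $\V$ can be read
off from certain quotients of its modules. The first examples are Zhu's algebra
$A(\V)$ (see \cite{Z}) and the bimodules $A(\bH)$ associated with $\V$-modules
$\bH$. In the affine case both were computed by Frenkel and Zhu \cite{FZ}.

Gaberdiel and Goddard \cite{GabGod} extended the construction to several points
on the sphere. Every tuple $\bu=(u_1,\dots,u_n)$ of points of $\CP\setminus\{0\}$
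gives a quotient $A_\bu(\bH)=\bH/O_\bu(\bH)$, whose dual classifies systems of
correlation functions (see \cite{N}, \cite{GN}). The tuple $(\infty,-1)$ gives
back $A(\bH)$.

For an affine Kac-Moody algebra $\gh$ the subspaces $O_\bu(\bH)$ were determined
by E.~Feigin \cite[Theorem 0.1]{F}. This note gives a short proof of his result.

\begin{thm}[Feigin]\label{H}
For every integrable irreducible highest weight $\gh$-module $\bH$ and all
$u_1,\dots,u_n\in\CP\setminus\{0\}$, distinct or not,
\[
O_\bu(\bH)=\Bigl(\g\T\prod_{j=1}^n (t^{-1}-u_j^{-1})\,\C[t^{-1}]\Bigr)\bH.
\]
\end{thm}

As shown in \cite{F}, this leads to an $n$-point form of the Frenkel-Zhu theorem.
The notation is recalled in Sections \ref{prelim} and \ref{coinvariants}.

\begin{cor}[Feigin]\label{cor}
If the points $u_j$ are pairwise distinct and $\la\in P_+^k$, then
\[
A_\bu(L_\la)\simeq\bigoplus_{\mu_1,\dots,\mu_n\in P_+^k}
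N_{\mu_1,\dots,\mu_n}^{\la;k}\,V_{\mu_1}\T\dots\T V_{\mu_n}
\]
as $\g^{\oplus n}$-modules, the multiplicities being the level $k$ Verlinde numbers.
\end{cor}

The content of Theorem \ref{H} is that composite fields impose no relations beyond
those imposed by the currents. The proof in \cite{F}, the only one we know of
for arbitrary $\bu$, works with one residue at a time. It handles the derivatives of a
current by integration by parts and the Leibniz rule. A second such computation removes
the derivatives from the first factor of a normally ordered product. The resulting sum of
modes is cut into three ranges, and the middle range is settled by an ideal membership
lemma in two variables (see \cite[2.6--2.10]{F}).

None of these steps is needed here. There is a Laurent polynomial $q(z)$ such that,
for $u_1=\infty$, the space $O_\bu(\bH)$ is spanned by the coefficients of the positive
powers of $z$ in the series $q(z)^{|A|}Y(A,z)v$. A current is built from the two
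expansions of the Cauchy kernel $(t-z)^{-1}$, and its derivative of weight $s$ is
built from the $s$-th \emph{power} of this kernel. Together with its share $q(z)^s$ of
the prefactor, it gives
\[
\Bigl(\frac{q(z)}{t-z}\Bigr)^{s}.
\]
For $s=1$ neither expansion contains positive powers of $z$, once the expansion at $z=0$ is
reduced modulo the ideal appearing in Theorem \ref{H}. This property passes to
products, and the theorem follows.

The observation just described is our contribution. The remaining ingredients are known. We
keep from \cite{F} the easy inclusion, the induction on the length of a monomial, and
the use of the action of $\g\T\C[t^{-1}]$ on the coinvariants. The reading of $O_\bu$ as a
bound on the powers of $z$ appears in Neitzke's paper \cite[Lemma 2]{N}; for two points
see also Li \cite{L}. Vander Werf \cite{VW} uses generating series of the same kind, together with
reductions of the leftmost field in a product, to study the relations of Zhu algebras of all
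levels. A related comparison of vertex algebra and Lie algebra coinvariants, for modules placed
at distinct points of a curve, can be found in \cite[Chapter 9]{FB}. Our proof relies on
none of these results.

Section \ref{prelim} fixes the notation. The proof of Theorem \ref{H} is in
Section \ref{proof}, and Corollary \ref{cor} is deduced from it in Section
\ref{coinvariants}. Section \ref{applications} contains two examples and comments on the
scope of the argument.

\section{Affine algebras and their vertex operators}\label{prelim}
Everything in this section is standard; see \cite{K}, \cite{LL}, \cite{FZ}.

\subsection{Integrable modules}
We fix a simple complex Lie algebra $\g$ with highest root $\theta$, and normalize the invariant
form by $(\theta,\theta)=2$. The affine algebra $\gh=\g\T\C[t,t^{-1}]\oplus\C K$ has
central element $K$ and bracket
\[
[a\T t^i,b\T t^j]=[a,b]\T t^{i+j}+i\delta_{i+j,0}(a,b)K.
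\]
Put $R=\C[t^{-1}]$. The central term vanishes on $\g\T R$, which is therefore a
subalgebra of $\gh$.

Fix a level $k\in\Z_{\ge 0}$, and let $P_+^k$ be the set of dominant integral weights
$\la$ of $\g$ with $(\la,\theta)\le k$. For $\la\in P_+^k$ we write $V_\la$ for the irreducible
$\g$-module with highest weight $\la$, and define $\la^*$ by $V_{\la^*}\simeq V_\la^*$.
The corresponding integrable irreducible $\gh$-module of level $k$ is $L_\la$. It is generated
over $\g\T R$ by its highest weight vector $l_\la$. Each of its vectors is killed by
$\g\T t^i$ for all large $i$.

\subsection{Vertex operators}
The vacuum module $\V=L_0$ is a vertex operator algebra, and each $\bH=L_\la$ is a
$\V$-module. The space $\V$ is spanned by the monomials
\[
A=(a_1\T t^{-s_1})\cdots(a_m\T t^{-s_m})\,l_0,\qquad a_i\in\g,\quad s_i>0,
\]
of weight $|A|=s_1+\dots+s_m$. The fields $Y(A,z)\colon\bH\to\bH((z))$ are determined
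by $Y(l_0,z)=\mathrm{Id}$ and
\begin{equation}\label{normal}
Y((a\T t^{-s})B,z)=\frac{1}{(s-1)!}\,{:}\,\pa^{s-1}a(z)\;Y(B,z)\,{:}\,.
\end{equation}
Here $\pa=\pa/\pa z$ and $a(z)=\sum_{i\in\Z}(a\T t^i)z^{-i-1}$. Normal ordering places
$a\T t^i$ to the left of $Y(B,z)$ if $i<0$, and to the right of it if $i\ge 0$.

The expansions of $(t-z)^{-1}$ at $z=0$ and at $z=\infty$ are
\[
\ka_+=\sum_{i\ge 0}t^{-i-1}z^i\in R[[z]],\qquad
\ka_-=-\sum_{i\ge 0}t^iz^{-i-1}\in z^{-1}\C[t][[z^{-1}]].
\]
For a series $f=\sum f_i(t)z^i$ we write $a\T f=\sum(a\T f_i(t))z^i$. Thus
$a(z)=a\T\ka_+-a\T\ka_-$. Since $\pa^{s-1}\ka_\pm=(s-1)!\,\ka_\pm^s$, formula
\eqref{normal} reads
\begin{equation}\label{rec}
Y((a\T t^{-s})B,z)=(a\T\ka_+^s)\,Y(B,z)-Y(B,z)\,(a\T\ka_-^s).
\end{equation}
On a vector $v\in\bH$ every coefficient on the right is a finite sum, because $Y(B,z)v$
lies in $\bH((z))$ and $(a\T\ka_-^s)v$ has only finitely many terms.

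To move the points we use the Segal-Sugawara operator $T_1$. It is locally nilpotent
on $\bH$ and satisfies $[T_1,a\T t^{-i}]=i\,a\T t^{-i+1}$. Hence, for every polynomial $f$ and
every $c\in\C$,
\begin{equation}\label{shift}
e^{cT_1}\bigl(a\T f(t^{-1})\bigr)e^{-cT_1}=a\T f(t^{-1}+c).
\end{equation}

\section{The Gaberdiel-Goddard spaces}\label{proof}
Let $\bu\in(\CP\setminus\{0\})^n$, with the convention $\infty^{-1}=0$. For $c\in\C$ let
$\bu(c)$ be the tuple obtained by subtracting $c$ from every $u_j^{-1}$. It is the image of $\bu$
under the M\"obius transformation $z\mapsto z/(1-cz)$, which acts on $\bH$ by $e^{cT_1}$.
We use the definition of $O_\bu(\bH)$ given in \cite[Section 2]{F}.

\begin{dfn}\label{def}
Suppose that $u_1=\infty$. For homogeneous $A\in\V$ put
\[
q(z)=z\prod_{j=2}^n(z^{-1}-u_j^{-1}),\qquad Y_\bu(A,z)=q(z)^{|A|}\,Y(A,z).
\]
Then $O_\bu(\bH)$ is spanned by the vectors $\Res z^{-1-M}Y_\bu(A,z)v$ for all such $A$,
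all $v\in\bH$ and all $M>0$. These are the coefficients of the positive powers of $z$ in
$Y_\bu(A,z)v$. For $u_1\ne\infty$ the space is determined by M\"obius invariance:
$O_\bu(\bH)=e^{-cT_1}O_{\bu(c)}(\bH)$ with $c=u_1^{-1}$.
\end{dfn}

Consider the ideal of $R$ and the space of coinvariants
\[
J=J_\bu=\prod_{j=1}^n(t^{-1}-u_j^{-1})\,R,\qquad W=\bH/(\g\T J)\bH,
\]
and let $\pi\colon\bH\to W$ be the projection. Since $\g\T J$ is an ideal of $\g\T R$, the
map $\pi$ is a homomorphism of $\g\T R$-modules, and the action on $W$ factors through
$\g\T(R/J)$.

In the next three statements we assume that $u_1=\infty$. The polynomials
$t^{-1-M}q(t)$ with $M>0$ then form a basis of $J$.

\begin{lem}\label{easy}
$(\g\T J)\bH\subset O_\bu(\bH)$.
\end{lem}
\begin{proof}
For $A=(a\T t^{-1})l_0$ we have
\begin{equation}\label{current}
Y_\bu(A,z)=q(z)a(z)=\sum_{M\in\Z}\bigl(a\T t^{-1-M}q(t)\bigr)z^M,
\end{equation}
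and the coefficients with $M>0$ span $a\T J$.
\end{proof}

The opposite inclusion rests on the following property of the kernel.

\begin{lem}\label{kernel}
For $s\ge 1$, no positive power of $z$ occurs in $(q(z)\ka_-)^s$, or in the image of
$(q(z)\ka_+)^s$ in the ring $(R/J)((z))$.
\end{lem}
\begin{proof}
The absence of positive powers is preserved by products, so we may take $s=1$.
The Laurent polynomial $q(z)$ involves only powers $z^i$ with $i\le 1$, which settles the case of
$\ka_-$. If $i\le 1\le M$, the coefficient of $z^M$ in $z^i\ka_+$ is $t^{-1-M}t^i$. So for $M>0$
the coefficient of $z^M$ in $q(z)\ka_+$ is $t^{-1-M}q(t)$, which lies in $J$.
\end{proof}

\begin{prop}\label{poly}
For every monomial $A\in\V$ and every $v\in\bH$, the series $\pi Y_\bu(A,z)v$ lies in $W[z^{-1}]$.
\end{prop}
\begin{proof}
We use induction on the number of factors of $A$. For $A=l_0$ the series is the constant $\pi v$.
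Let $A=(a\T t^{-s})B$. Multiplying \eqref{rec} by $q(z)^{|A|}=q(z)^sq(z)^{|B|}$ gives
\begin{align*}
\pi Y_\bu(A,z)v={}&\bigl(a\T(q(z)\ka_+)^s\bigr)\,\pi Y_\bu(B,z)v\\
&-\pi Y_\bu(B,z)\,\bigl(a\T(q(z)\ka_-)^s\bigr)v.
\end{align*}
By Lemma \ref{kernel}, the series $a\T(q(z)\ka_+)^s$ acts on $W$ as a polynomial in $z^{-1}$,
and $(a\T(q(z)\ka_-)^s)v$ lies in $\bH[z^{-1}]$. By the induction hypothesis, $\pi Y_\bu(B,z)$
maps $\bH[z^{-1}]$ into $W[z^{-1}]$. So both terms lie in $W[z^{-1}]$.
\end{proof}

We can now prove Theorem \ref{H}.

\begin{thm}\label{main}
$O_\bu(\bH)=(\g\T J_\bu)\bH$ for every $\bu\in(\CP\setminus\{0\})^n$.
\end{thm}
\begin{proof}
If $u_1=\infty$, Proposition \ref{poly} says that $\pi$ kills $O_\bu(\bH)$, and
Lemma \ref{easy} gives the other inclusion. The general case follows from Definition \ref{def},
because $(\g\T J_\bu)\bH=e^{-cT_1}(\g\T J_{\bu(c)})\bH$ by \eqref{shift}.
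\end{proof}

\begin{rem}
The definition in \cite[Section 3]{GN} singles out no point, and it gives the same space.
There one takes the span $O'_\bu$ of the vectors $\Res g(z)Y(A,z)v$, where $T_1A=0$ and the rational
differential $g(z)(dz)^{1-|A|}$ is regular away from $0$ and vanishes on the divisor
$|A|\sum_j[u_j]$. If $u_1=\infty$, the admissible $g$ are the linear combinations of the
$z^{-1-M}q(z)^{|A|}$ with $M>0$. Since $T_1(a\T t^{-1})l_0=0$, we get
$(\g\T J)\bH\subset O'_\bu\subset O_\bu(\bH)$, and Theorem \ref{main} makes these
inclusions equalities. Next, if $T_1A=0$ and $w=z/(1-cz)$, then
$e^{cT_1}Y(A,z)e^{-cT_1}=(dw/dz)^{|A|}Y(A,w)$ (see \cite[Section 5.2]{FHL}). Changing
the variable in the residue gives $e^{cT_1}O'_\bu=O'_{\bu(c)}$. Thus $O'_\bu=O_\bu(\bH)$ for all $\bu$.
\end{rem}

\section{Coinvariants and Verlinde numbers}\label{coinvariants}
For completeness we deduce Corollary \ref{cor}. The plan is that of \cite[Appendix]{FKLMM} and
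\cite[Section 3]{F}: first show that $W$ is finite-dimensional, then compute multiplicities.
In this section $\bH=L_\la$ and the points $u_j$ are pairwise distinct. We take $k>0$, since at
level $0$ both sides of the corollary are the trivial one-dimensional module.

Write $[M]_{\mathfrak a}=M/\mathfrak aM$ for a module $M$ over a Lie algebra $\mathfrak a$.
Let $S$ be the ring of regular functions on $\CP\setminus\{0,u_1,\dots,u_n\}$. For
$\nu_0,\dots,\nu_n\in P_+^k$ set
\[
C(\nu_0,\dots,\nu_n)=[L_{\nu_0}\T L_{\nu_1}\T\dots\T L_{\nu_n}]_{\g\T S},
\]
where $\g\T S$ acts on the successive factors through Laurent expansion at $0,u_1,\dots,u_n$.
The Verlinde numbers are $N^{\la;k}_{\mu_1,\dots,\mu_n}=\dim C(\la^*,\mu_1,\dots,\mu_n)$.
We use two standard isomorphisms \cite[Propositions 2.3 and 2.8]{B}:
\begin{equation}\label{Beauville}
[L_{\nu_0}\T V_{\nu_1}\T\dots\T V_{\nu_n}]_{\g\T R}\simeq C(\nu_0,\dots,\nu_n)
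\simeq C(\nu_0^*,\dots,\nu_n^*).
\end{equation}
On the left, $\g\T R$ acts on $V_{\nu_j}$ by evaluation at $t=u_j$. The same evaluations
identify $\g\T(R/J)$ with $\g^{\oplus n}$, so that $W$ is a $\g^{\oplus n}$-module.

\begin{lem}\label{level}
The module $W$ is a finite direct sum of modules $V_{\mu_1}\T\dots\T V_{\mu_n}$ with all
$\mu_j\in P_+^k$.
\end{lem}
\begin{proof}
Let $y\in\g$ lie in the adjoint orbit of a highest root vector $e_\theta$. The operators
$y\T t^i$ commute with each other, and $(y\T t^{-1})^{k+1}l_0=0$ by integrability. Hence
$y(z)^{k+1}=0$ on $L_\la$.

Put $f_j=\prod_{i\ne j}(t^{-1}-u_i^{-1})$. We claim that $(y\T f_j)^{k+1}=0$ on $W$.
After renumbering the points and applying \eqref{shift}, we may assume that $j=1$ and $u_1=\infty$,
so that $f_1=t^{-1}q(t)$. By \eqref{current}, the constant term of the identity
$(q(z)y(z))^{k+1}v=0$ is
\[
\sum_{M_0+\dots+M_k=0}(y\T t^{-M_0}f_1)\cdots(y\T t^{-M_k}f_1)\,v=0.
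\]
The sum is finite, since the factors commute and kill $v$ when $M_i\ll 0$. Every term other than
$(y\T f_1)^{k+1}v$ has a factor with $M_i>0$. Moving this factor to the left shows that
the term lies in $(\g\T J)L_\la$. This proves the claim.

On $W$, the element $y\T f_j$ acts as a nonzero multiple of $y$ in the $j$-th copy of $\g$.
The orbit of $e_\theta$ spans $\g$, so $\g^{\oplus n}$ has a basis of elements acting nilpotently
on $W$. As $W$ is generated by $\pi l_\la$, it is finite-dimensional by the PBW theorem, and
hence completely reducible. Finally, $e_\theta^{k+1}V_\mu=0$ forces $(\mu,\theta)\le k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, $A_\bu(L_\la)=W$. For $\mu_j\in P_+^k$, the multiplicity of
$V_{\mu_1}\T\dots\T V_{\mu_n}$ in the decomposition of Lemma \ref{level} is the dimension of
\[
[W\T V_{\mu_1^*}\T\dots\T V_{\mu_n^*}]_{\g^{\oplus n}}
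=[L_\la\T V_{\mu_1^*}\T\dots\T V_{\mu_n^*}]_{\g\T R}.
\]
By \eqref{Beauville}, this dimension is $N^{\la;k}_{\mu_1,\dots,\mu_n}$.
\end{proof}

\section{Examples and further remarks}\label{applications}
For $\bu=(\infty,-1)$ we have $q(z)=1+z$, and the computation in Lemma \ref{kernel} becomes
\[
(1+z)\ka_+=t^{-1}+\sum_{M>0}(t^{-M-1}+t^{-M})z^M\equiv t^{-1}\pmod J.
\]
Theorem \ref{H} then presents $A(\bH)$ as the quotient of $\bH$ by the span of the vectors
$(a\T t^{-M-1}+a\T t^{-M})v$ with $M>0$, and Corollary \ref{cor} is the Frenkel-Zhu theorem.

At the other extreme, let all $u_j$ equal $\infty$. Then $q(z)=z^{2-n}$ and $J=t^{-n}R$.
Lemma \ref{kernel} reflects the fact that the geometric series $\ka_+$ terminates modulo
$t^{-n}$. We obtain $A_\bu(\bH)=\bH/(\g\T t^{-n}\C[t^{-1}])\bH$.

The proofs of Lemmas \ref{easy} and \ref{kernel} and of Proposition \ref{poly} use nothing about
$\bH$ beyond formula \eqref{rec}. Thus for $u_1=\infty$ Theorem \ref{H} holds for every module over
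an affine vertex algebra, at any complex level and for any Lie algebra $\g$ with an invariant symmetric
form.

It is asked in \cite{F} whether, for classical $\g$, the dimension given by Corollary \ref{cor}
persists when points collide. The case $\g=\mathfrak{sl}_2$ is settled there by combining
Theorem \ref{H} with \cite{FKLMM}. This question concerns the size of $W$, and our argument does not
address it.

\end{document}
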